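\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Expect}{\operatorname{\mathbb{E}}}
\newcommand{\score}{\operatorname{score}}
\newcommand{\nm}[1]{\left\| #1 \right\|}
\newcommand{\opn}{\|\Phi\|_{2\leadsto 2}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\eps}{\epsilon}

\title[Approximate Sparse Recovery: A Short Proof]{Approximate Sparse Recovery:\\ A Short Proof by Beam Search and Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In approximate sparse recovery, a decoder sees the image $\Phi x$ of a vector $x\in\mathbb{R}^N$ under a random matrix. With probability $3/4$, it must approximate $x$ in $\ell_2$ almost as well as the best $k$-term approximation does. Gilbert, Li, Porat, and Strauss showed that $O((k/\eps)\log(N/k))$ measurements and decoding time $(k/\eps)\log^{O(1)}N$ suffice for approximation factor $1+\eps$, and that noise in the measurements can be tolerated.

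We give a short, self-contained proof. The decoder descends a tree of intervals, keeping the highest-scoring nodes at each level. It then reads off each surviving coordinate as the flow across a cut in a random forest. There is no error-correcting code, iteration on a residual, estimate of the tail, or peeling. The probabilistic tools are Markov's inequality and the union bound. The proof also removes the factor $\log k$ from the dependence on measurement noise, which makes that dependence optimal.
\end{abstract}

\maketitle

\section{Introduction}

Many tasks in data streams, group testing, and signal acquisition ask for the few large entries of a long vector, given only a short linear summary of it. Formally, let $x\in\mathbb{R}^N$, let $x_H$ consist of its $k$ largest entries in magnitude (the \emph{heavy hitters}), and let $\nu_1=x-x_H$ be its \emph{tail}. We observe $\Phi x+\nu_2$, where $\Phi$ is a random $m$-by-$N$ matrix and $\nu_2$ is measurement noise. We want a vector $\widehat x$ with $O(k)$ non-zeros whose error is little more than $\nm{\nu_1}_2$. We also want $m$ to be small and the decoder to run in time nearly linear in $k$. Guarantees are in the ``for each'' model: $x$ and $\nu_2$ are arbitrary, but are fixed before $\Phi$ is drawn.

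Do Ba, Indyk, Price, and Woodruff~\cite{DIPW} showed that $\Omega(k\log(N/k))$ measurements are necessary. Gilbert, Li, Porat, and Strauss~\cite{GLPS} were the first to meet this bound with a sublinear-time decoder. Nakos and Song~\cite{NS} later gave a second construction, with sparser columns and faster decoding; their theorem concerns exact measurements. Figure~\ref{fig:previous} compares these two systems with ours.

\begin{figure}[h]
\centering
{\footnotesize
\begin{tabular}{|c|c|c|c|c|}
\hline
Paper & Measurements & Column sparsity & Decode time & Factor on $\nu_2$ at $\eps=1$\\
\hline
\cite{GLPS} & $(k/\eps)\log(N/k)$ & $\log^2(k)\log(N/k)$ & $(k/\eps)\log^cN$ & $\log k$\\
\cite{NS} & $(k/\eps)\log(N/k)$ & $\log(N/k)$ & $(k/\eps)\log^2(N/k)$ & not stated\\
\hline
This paper & $(k/\eps)\log(N/k)$ & $\log(N/k)$ & $(k/\eps)\log^2(N/k)$ & $1$\\
\hline
\end{tabular}}
\caption{Measurement-optimal systems with sublinear decoding, up to constant factors.}
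\label{fig:previous}
\end{figure}

Our aim is a simple proof of the main theorem of~\cite{GLPS}. This is Theorem~3 of the arXiv version; Theorems~1 and~2 there are its special cases with $\nu_2=0$. The quantity $\opn$ fixes the scale of $\Phi$ (Definition~\ref{def:norm}).

\begin{thm}[Gilbert, Li, Porat, Strauss]
\label{thm:GLPS}
Let $0<\eps\le1$. There is a random pair of a matrix $\Phi$ and a decoder such that, for every $x$ and $\nu_2$, with probability at least $3/4$ the decoder maps $\Phi x+\nu_2$ to a vector $\widehat x$ with
\[
\nm{x-\widehat x}_2\le(1+\eps)\nm{\nu_1}_2+\eps\log(k)\frac{\nm{\nu_2}_2}{\opn}.
\]
There are $O((k/\eps)\log(N/k))$ measurements and the decoding time is $O((k/\eps)\log^cN)$. The constant factors may depend on $\eps$.
\end{thm}

We prove the following sharper statement.

\begin{thm}
\label{thm:main}
Let $0<\eps\le1$. There is a random pair of a matrix $\Phi$ and a decoder such that, for every $x$ and $\nu_2$, with probability at least $3/4$ the decoder maps $\Phi x+\nu_2$ to an $O(k)$-sparse vector $\widehat x$ with
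\[
\nm{x-\widehat x}_2^2\le(1+\eps)\nm{\nu_1}_2^2+\eps\,\frac{\nm{\nu_2}_2^2}{\opn^2}.
\]
The matrix has $O((k/\eps)\log(N/k))$ rows and $O(\log(N/k))$ non-zeros per column. The decoding time is $O((k/\eps)\log^2(N/k))$. All constants are absolute.
\end{thm}

To obtain Theorem~\ref{thm:GLPS}, apply Theorem~\ref{thm:main} with $\min\{\eps,\eps^2\log^2k\}$ in place of $\eps$ and take square roots. If $\nu_2=0$ or $\eps\ge1/\log^2k$, no substitution is needed and the constants are absolute. Otherwise the bounds grow by the factor $1/(\eps\log^2k)\le1/\eps$, as Theorem~\ref{thm:GLPS} permits. The Appendix, which the proof does not use, shows that every system must pay this factor in its number of rows.

The main difficulty is that the row budget allows only $O(\log(N/k))$ hashings into $O(k/\eps)$ buckets. These are too few for a union bound over the heavy hitters, yet a single missed or misestimated heavy hitter can ruin the approximation. The system of~\cite{GLPS} repairs its mistakes over $\log k$ rounds. Each round locates positions with an error-correcting code, estimates them with {\sc Count Sketch}~\cite{CCF}, and subtracts the estimates. A loop invariant balances sparsity, error, and failure probability, and negative dependence is used to control $\nu_2$.

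The closest work to ours is~\cite{NS}, which replaces the rounds by four sketches. The first estimates the norm of the tail and is analyzed by a random walk argument. The second uses this estimate as a threshold to search a forest of intervals, and its analysis bounds a branching process. The third prunes the resulting list. The fourth is Price's set query sketch~\cite{Price}, whose analysis uses the structure of random hypergraphs, error propagation under peeling, and negative association.

From~\cite{NS} we take the plan of identifying once and estimating once, the forest of intervals (a relative of the dyadic search in~\cite{CM}), and the scores, which are medians of Gaussian measurements. We also take the key observation that Gaussians make larger coordinates less likely to be missed. Two changes dispose of the remaining machinery.
\begin{itemize}
\item \textbf{We search by rank and analyze a single number.} The search keeps a fixed number of nodes per level, so it needs no threshold and its size is bounded by construction. Let $t$ be the highest score that it ever discards. The heavy hitters that it loses have energy $O(kt^2)$, and the nodes that outranked $t$ show that this loss is affordable. This one comparison (Lemma~\ref{lem:identify}) replaces tail estimation, the branching process, and the separate analysis of pruning. Greedy descent was used for Earth Mover Distance by Indyk and Price~\cite{IP}. Trading lost heavy hitters for retained tail entries is an exchange argument of the kind in~\cite{PW,NS}.
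\item \textbf{We estimate by summing over one side of a cut.} Each coordinate is a flow along a random edge. The identified edges form a forest, so each estimate is a plain sum of measurements, and its variance can be computed directly (Lemma~\ref{lem:estimate}). This replaces the set query theorem. Internal edges cancel as in graph sketching~\cite{AGM}, and we count paths as in the analysis of cuckoo hashing~\cite{Pagh}. Exactly sparse vectors were recovered from similar structures, by peeling, in~\cite{EG}.
\end{itemize}
To spread out the measurement noise we shuffle the rows, an idea from~\cite{GLPS}.

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:system} describes the matrix and the decoder, and Section~\ref{sec:analysis} proves Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Vectors}
We write $\nm{\cdot}$ for the $\ell_2$ norm and call its square the \emph{energy}. For a set $S$ of positions, $x_S$ agrees with $x$ on $S$ and is zero elsewhere. The set $H$ holds the positions of the $k$ largest entries, with ties broken arbitrarily. We write $[n]=\{1,\dots,n\}$, and $\log z$ stands for $\max\{1,\log_2z\}$.

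\subsection{Matrices}
We use the normalization of~\cite{GLPS}.
\begin{definition}
\label{def:norm}
For a random matrix $\Phi$, let $\opn$ be the least $\mu$ such that $\Pr[\,\nm{\Phi u}\le\mu\nm u\,]\ge3/4$ for every vector $u$.
\end{definition}
That paper also mentions the variant $\max_{\nm u=1}\Expect\nm{\Phi u}$. Our proof uses only the upper bound~\eqref{eq:norm} below, which holds for both.

\subsection{Probability}
Suppose that any $j$ of $n$ given events occur together with probability at most $p^j$, for every $j$, where $p\le1$. A union bound over subsets of size $\lceil\alpha n\rceil$ gives
\begin{equation}
\label{eq:many}
\Pr[\text{at least $\alpha n$ of the events occur}]\le2^np^{\alpha n}.
\end{equation}
For $p=1/256$ and $\alpha=1/4$, the right side is $2^{-n}$.

\section{Sparse recovery system}
\label{sec:system}

Let $b\ge2$ be the least integer with $b^b\ge N/k$. Pad $x$ with zeros to length $kb^b$. The extra columns of $\Phi$ and the extra entries of $\widehat x$ are deleted at the end, which can only reduce the error.

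For $0\le\ell\le b$, split the positions into $kb^\ell$ intervals of equal length, the \emph{nodes of level $\ell$}. Under inclusion they form $k$ trees of branching factor $b$ and depth $b$, whose leaves are the positions. Put
\[
R=\lceil\log_2(128b^2)\rceil,\qquad s=2^{24}k,\qquad B=\lceil2^{18}s/\eps\rceil.
\]
The constants are chosen only to make the arithmetic easy. Level $\ell\ge1$ has $R_\ell$ repetitions and search width $K_\ell$, where
\[
(R_\ell,K_\ell)=(R,B)\quad\text{for }\ell<b,\qquad(R_b,K_b)=(bR,s).
\]
Finally, let $T=\sum_\ell R_\ell=(2b-1)R$ and $M=BT$. Note that $R\ge9$ and $T\ge27$.

\subsection{Measurement matrix}
The matrix $\Phi$ stacks two independent matrices $D$ and $E$, each with $M$ rows.

A \emph{table of level $\ell$} is the following matrix with $B$ rows. Choose a uniformly random map $h$ from the nodes of level $\ell$ to $[B]$, and an independent standard Gaussian $g_i$ for each position $i$. Column $i$ has the single non-zero $g_i$, in row $h(v)$, where $v$ is the node of level $\ell$ containing $i$. The \emph{identification matrix} $D$ consists of $T$ independent tables, $R_\ell$ of each level $\ell\ge1$, stacked in uniformly random order.

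The \emph{estimation matrix} $E$ treats position $i$ as an edge from $p_i$ to $q_i$ on the vertex set $[M]$. All endpoints are independent and uniform. Each vertex $r$ also gets an independent uniform sign $\xi_r=\pm1$, and
\[
E_{r,i}=\xi_r\bigl(\ind{p_i=r}-\ind{q_i=r}\bigr).
\]

\subsection{Measurements}
Split $\Phi x+\nu_2$ into the part $w$ that comes from $D$ and the part $z$ that comes from $E$. A node $v$ of level $\ell$ has one \emph{reading} in each table of that level: the absolute value of the entry of $w$ in row $h(v)$ of the table. Let $\score(v)$ be the median of its $R_\ell$ readings (either middle value if $R_\ell$ is even).

If edge $i$ is thought of as carrying flow $x_i$, then $\xi_rz_r$ is the net flow out of vertex $r$, plus noise.

\subsection{Decoding}
The decoder runs two procedures, once each.

\medskip
\noindent{\sc Identify.} Start with the $k$ nodes of level $0$. For $\ell=1,\dots,b$, the \emph{candidates} are the children of the nodes kept at level $\ell-1$. Keep the $K_\ell$ candidates of highest score, or all of them if there are fewer, and discard the rest. Let $\Lambda$ be the set of at most $s$ positions kept at level $b$.

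\medskip
\noindent{\sc Estimate.} Regard $\Lambda$ as a set of undirected edges on $[M]$. For $i\in\Lambda$, let $U_i$ be the set of vertices reachable from $p_i$ along edges of $\Lambda\setminus\{i\}$. If $q_i\in U_i$ for some $i\in\Lambda$, that is, if $\Lambda$ is not a forest, output $0$. Otherwise output
\[
\widehat x_i=\sum_{r\in U_i}\xi_rz_r\quad(i\in\Lambda),\qquad\widehat x_i=0\quad(i\notin\Lambda).
\]

\section{Analysis}
\label{sec:analysis}

\subsection{Correctness}
We first bound the scale of $\Phi$. For any vector $u$, each table contributes $\nm u^2$ to $\Expect\nm{\Phi u}^2$. The matrix $E$ contributes at most $2\nm u^2$, because, given the signs, its columns are independent with mean zero and energy at most $2$. By Markov's inequality,
\begin{equation}
\label{eq:norm}
\opn^2\le4(T+2)\le5T.
\end{equation}

Now fix $x$ and $\nu_2$. The noise level in one row of a table is measured by
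\[
\sigma^2=\frac1B\left(\nm{\nu_1}^2+\frac{256\nm{\nu_2}^2}{T}\right).
\]
The decoder does not know $\sigma$. We show in three steps that its squared error is $\nm{\nu_1}^2+O(s\sigma^2)$.

\medskip
\noindent\textbf{Step 1. Bound the scores.}
Call a node $v$ \emph{inflated} if $\score(v)^2>512(\nm{x_v}^2+\sigma^2)$. The first lemma is the usual {\sc Count Sketch} calculation.

\begin{lemma}
\label{lem:upper}
Except with probability $2/32$, every level $\ell$ has at most $K_\ell/4$ inflated candidates.
\end{lemma}

\begin{proof}
The rows of $D$ form $T$ blocks, each to be filled by one table. Call a block \emph{noisy} if $\nu_2$ has energy more than $256\nm{\nu_2}^2/T$ on it, and \emph{quiet} otherwise. At most $T/256$ blocks are noisy, so any $j$ given tables all land in noisy blocks with probability at most $256^{-j}$. By~\eqref{eq:many}, except with probability $b2^{-R}\le1/32$, fewer than a quarter of the tables of each level land in noisy blocks. Fix an order of the tables with this property. The tables are still independent.

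Consider a node $v$ of level $\ell$ and a table of that level in a quiet block. Let $e$ be the part of $\nu_2$ on this block, and let $J$ be the set of positions outside $v$ that the table sends to row $h(v)$. Each position outside $v$ lies in $J$ with probability $1/B$. So $J$ avoids $H$ except with probability $k/B\le1/512$, and in that case the reading is $|Y|$, where
\[
Y=\sum_{i\in v}g_ix_i+\sum_{i\in J\setminus H}g_ix_i+e_{h(v)}.
\]
The $g_i$ are centered and independent of each other and of $h$, so
\[
\Expect Y^2\le\nm{x_v}^2+\frac{\nm{\nu_1}^2+\nm e^2}{B}\le\nm{x_v}^2+\sigma^2.
\]
By Markov's inequality, the squared reading exceeds $512(\nm{x_v}^2+\sigma^2)$ with probability at most $1/512+1/512=1/256$. If $v$ is inflated, this happens in at least $R_\ell/2$ tables, and hence in at least $R_\ell/4$ tables in quiet blocks. By~\eqref{eq:many}, $v$ is inflated with probability at most $2^{-R_\ell}$.

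The candidates of level $\ell$ are determined by the earlier levels, so they are independent of the tables of level $\ell$. There are at most $bB$ of them if $\ell<b$, and at most $kb^b$ if $\ell=b$. Since $2^R\ge128b^2$, in both cases the expected number of inflated candidates is at most $K_\ell/(128b)$. So this number exceeds $K_\ell/4$ with probability at most $1/(32b)$. Sum over the $b$ levels.
\end{proof}

For $i\in H$, let $W_i$ be the largest value of $|x_i|/\score(v)$ over the nodes $v$ of levels $1,\dots,b$ that contain $i$, with $W_i=0$ if $x_i=0$. This is the worst factor by which any score understates $|x_i|$.

\begin{lemma}
\label{lem:lower}
For every $i\in H$, we have $\Expect W_i^2\le512$.
\end{lemma}

\begin{proof}
Assume $x_i\ne0$, and condition on everything except the $T$ Gaussians in column $i$. The readings of a node containing $i$ are now independent. Each has the form $|gx_i+c|$, with $g$ a standard Gaussian and $c$ fixed. The density of $g$ is below $1/2$, so such a reading is at most $|x_i|/\lambda$ with probability at most $1/\lambda$. For $\lambda\ge16$, apply~\eqref{eq:many} with $\alpha=1/2$ at each level:
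\[
\Pr[W_i\ge\lambda]\le\sum_{\ell=1}^b2^{R_\ell}\lambda^{-R_\ell/2}
=\sum_{\ell=1}^b2^{-R_\ell}\left(\frac{16}\lambda\right)^{R_\ell/2}
\le\left(\frac{16}\lambda\right)^4.
\]
Hence $\Expect W_i^2\le16^2+\int_{16}^\infty2\lambda\,(16/\lambda)^4\,d\lambda=512$.
\end{proof}

\noindent\textbf{Step 2. Identify a good support.}
The set $\Lambda$ may omit some heavy hitters, but it captures nearly as much energy as $H$ does.

\begin{lemma}
\label{lem:identify}
Except with probability $3/32$, we have $\nm{x-x_\Lambda}^2\le\nm{\nu_1}^2+2s\sigma^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lower} and Markov's inequality, $\sum_{i\in H}W_i^2\le2^{14}k$ except with probability $1/32$. Assume this and the conclusion of Lemma~\ref{lem:upper}. If no candidate is ever discarded, then $x_\Lambda=x$. Otherwise, let $t$ be the highest score of a discarded candidate, and let $\ell$ be the level of that candidate.

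Every $i\in H\setminus\Lambda$ lies in some discarded candidate, so $|x_i|\le W_it$. Therefore
\begin{equation}
\label{eq:loss}
\nm{x_{H\setminus\Lambda}}^2\le2^{14}kt^2=\frac s2\cdot\frac{t^2}{512}.
\end{equation}

The $K_\ell$ nodes kept at level $\ell$ all have score at least $t$. At most $K_\ell/4$ of them are inflated, and at most $k\le K_\ell/4$ of them meet $H$. This leaves at least $K_\ell/2$ disjoint nodes $v$ that avoid $H$ and satisfy $t^2/512\le\nm{x_v}^2+\sigma^2$. If $\ell<b$, their average energy is at most $2\nm{\nu_1}^2/B\le2\sigma^2$. If $\ell=b$, they are positions in $\Lambda\setminus H$, so their average energy is at most $2\nm{x_{\Lambda\setminus H}}^2/s$. In both cases,
\[
\frac{t^2}{512}\le3\sigma^2+\frac2s\nm{x_{\Lambda\setminus H}}^2.
\]
With~\eqref{eq:loss}, this gives $\nm{x_{H\setminus\Lambda}}^2\le2s\sigma^2+\nm{x_{\Lambda\setminus H}}^2$. The lemma follows from the identity
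\[
\nm{x-x_\Lambda}^2=\nm{\nu_1}^2+\nm{x_{H\setminus\Lambda}}^2-\nm{x_{\Lambda\setminus H}}^2.\qedhere
\]
\end{proof}

\noindent\textbf{Step 3. Estimate the values.}
The set $\Lambda$ is independent of $E$, so we may treat it as fixed.

\begin{lemma}
\label{lem:estimate}
Fix $\Lambda$ with $|\Lambda|\le s$. Except with probability $2/32$,
\[
\nm{\widehat x-x_\Lambda}^2\le\frac{64s}{M}\left(2\nm{x-x_\Lambda}^2+\nm{\nu_2}^2\right).
\]
\end{lemma}

\begin{proof}
Fix $i\in\Lambda$ and a vertex $r$. There are at most $(2s)^n$ ways to list $n$ distinct edges of $\Lambda\setminus\{i\}$ and choose a direction for each. Such a list leads from $p_i$ to $r$ with probability $M^{-(n+1)}$, since this requires $n+1$ independent coincidences of vertices. As $M\ge4s$,
\begin{equation}
\label{eq:reach}
\Pr[r\in U_i]\le\sum_{n\ge0}\frac{(2s)^n}{M^{n+1}}\le\frac2M.
\end{equation}
The same bound holds for a random vertex that is independent of $U_i$, such as $q_i$ or an endpoint of an edge outside $\Lambda$. In particular, $\Lambda$ is a forest except with probability $2s/M\le1/32$.

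If $\Lambda$ is a forest, then edge $i$ leaves $U_i$, and every other edge of $\Lambda$ has both ends or neither end in $U_i$. Summing the net flows over $U_i$ shows that $\widehat x_i-x_i$ equals
\[
\Delta_i:=\sum_{j\notin\Lambda}x_j\bigl(\ind{p_j\in U_i}-\ind{q_j\in U_i}\bigr)+\sum_{r\in U_i}\xi_re_r,
\]
where $e$ is the part of $\nu_2$ on the rows of $E$. We bound $\Expect\Delta_i^2$ without conditioning on the forest event. Given $U_i$, the terms of $\Delta_i$ are uncorrelated and have mean zero. So, by~\eqref{eq:reach},
\[
\Expect\Delta_i^2\le\sum_{j\notin\Lambda}2x_j^2\Pr[p_j\in U_i]+\sum_re_r^2\Pr[r\in U_i]
\le\frac2M\left(2\nm{x-x_\Lambda}^2+\nm{\nu_2}^2\right).
\]
Sum over $i\in\Lambda$ and apply Markov's inequality with failure probability $1/32$.
\end{proof}

\begin{proof}[Proof of the error bound in Theorem~\ref{thm:main}]
The conclusions of Lemmas~\ref{lem:identify} and~\ref{lem:estimate} hold together with probability at least $27/32>3/4$. The first gives $2\nm{x-x_\Lambda}^2\le4B\sigma^2\le M\sigma^2$. Also $\nm{\nu_2}^2\le M\sigma^2$, so the second gives $\nm{\widehat x-x_\Lambda}^2\le128s\sigma^2$. Since $\widehat x$ is supported on $\Lambda$,
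\[
\nm{x-\widehat x}^2=\nm{x-x_\Lambda}^2+\nm{\widehat x-x_\Lambda}^2\le\nm{\nu_1}^2+130s\sigma^2.
\]
By the choice of $B$ and by~\eqref{eq:norm},
\[
130s\sigma^2\le\frac{130\,\eps}{2^{18}}\left(\nm{\nu_1}^2+\frac{1280\nm{\nu_2}^2}{\opn^2}\right)
\le\eps\nm{\nu_1}^2+\eps\,\frac{\nm{\nu_2}^2}{\opn^2}.\qedhere
\]
\end{proof}

\subsection{Efficiency}
Arithmetic operations and lookups of the shared random choices have unit cost.

\subsubsection{Number of Measurements}
By minimality, either $b=2$ or $(b-1)^{b-1}<N/k$. Hence $T=O(b\log b)=O(\log(N/k))$, and $\Phi$ has $2BT=O((k/\eps)\log(N/k))$ rows.

\subsubsection{Encoding and Update Time}
Each column has at most $T+2$ non-zeros. An update to one coordinate therefore takes time $O(\log(N/k))$, and computing $\Phi x$ takes time $O(N\log(N/k))$.

\subsubsection{Decoding Time}
Every level has at most $bB$ candidates. With linear-time selection, scoring them and choosing the best takes time $O(bBR_\ell)$. So {\sc Identify} takes time $O(bBT)=O((k/\eps)\log^2(N/k))$.

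For {\sc Estimate}, one depth-first search checks for cycles, roots each tree, and computes the sum of $\xi_rz_r$ over every subtree. The set $U_i$ is either the subtree below edge $i$ or the rest of its tree. So all the estimates are found in time $O(M)$. The output has at most $s=O(k)$ non-zeros. This completes the proof of Theorem~\ref{thm:main}, and with it that of Theorem~\ref{thm:GLPS}.

\medskip
\noindent\emph{Remark.} The decoder does not need a long random string. It never reads the Gaussians. The proof uses only pairwise independence of each map $h$ and $(s+2)$-wise independence of the pairs $(p_i,q_i)$, and it is unaffected by rounding $B$ and then $M$ up to powers of two. These maps can therefore be given by random polynomials of degrees at most $1$ and $s+1$ over a field of size $2^{O(\log(N/\eps))}$. A polynomial of degree $s+1$ can be evaluated at $s$ points with $s\log^{O(1)}s$ field operations~\cite[Chapter~10]{GG}. The decoder is then described by $O(m)$ words and uses $(k/\eps)\log^{O(1)}N$ operations.

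\section{Conclusion}
One beam search and one pass over a forest give the theorem of Gilbert, Li, Porat, and Strauss. They also give the column sparsity and decoding time in the theorem of Nakos and Song, together with optimal dependence on measurement noise. Like the matrix of~\cite{NS}, ours has Gaussian entries, which our encoder stores. The matrix of~\cite{GLPS} has pseudorandom entries in $\{-1,0,1\}$, although their theorem does not require this. We leave open whether an equally short argument works for such matrices. Within our proof, Lemma~\ref{lem:lower} is the only step that uses more about the $g_i$ than their means and covariances.

\begin{thebibliography}{99}

\bibitem{AGM}
K.~J. Ahn, S.~Guha, and A.~McGregor.
Analyzing graph structure via linear measurements.
In \emph{Proc.\ SODA}, 2012.

\bibitem{CD}
E.~J. Cand\`es and M.~A. Davenport.
How well can we estimate a sparse vector?
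\emph{Appl.\ Comput.\ Harmon.\ Anal.}, 34, 2013. arXiv:1104.5246.

\bibitem{CCF}
M.~Charikar, K.~Chen, and M.~Farach-Colton.
Finding frequent items in data streams.
In \emph{Proc.\ ICALP}, 2002.

\bibitem{CM}
G.~Cormode and S.~Muthukrishnan.
An improved data stream summary: the count-min sketch and its applications.
\emph{J.\ Algorithms}, 55, 2005.

\bibitem{DIPW}
K.~Do~Ba, P.~Indyk, E.~Price, and D.~P. Woodruff.
Lower bounds for sparse recovery.
In \emph{Proc.\ SODA}, 2010.

\bibitem{EG}
D.~Eppstein and M.~T. Goodrich.
Space-efficient straggler identification in round-trip data streams via Newton's identities and invertible Bloom filters.
In \emph{Proc.\ WADS}, 2007.

\bibitem{GG}
J.~von zur Gathen and J.~Gerhard.
\emph{Modern Computer Algebra}.
Cambridge University Press, third edition, 2013.

\bibitem{GLPS}
A.~C. Gilbert, Y.~Li, E.~Porat, and M.~J. Strauss.
Approximate sparse recovery: optimizing time and measurements.
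arXiv:0912.0229, 2009. Also in \emph{Proc.\ STOC}, 2010, and \emph{SIAM J.\ Comput.}, 41, 2012.

\bibitem{IP}
P.~Indyk and E.~Price.
K-median clustering, model-based compressive sensing, and sparse recovery for earth mover distance.
In \emph{Proc.\ STOC}, 2011. arXiv:1104.4674.

\bibitem{NS}
V.~Nakos and Z.~Song.
Stronger $\ell_2/\ell_2$ compressed sensing; without iterating.
In \emph{Proc.\ STOC}, 2019. arXiv:1903.02742.

\bibitem{Pagh}
R.~Pagh.
Cuckoo hashing for undergraduates.
Lecture note, IT University of Copenhagen, 2006.

\bibitem{Price}
E.~Price.
Efficient sketches for the set query problem.
In \emph{Proc.\ SODA}, 2011. arXiv:1007.1253.

\bibitem{PW}
E.~Price and D.~P. Woodruff.
$(1+\eps)$-approximate sparse recovery.
In \emph{Proc.\ FOCS}, 2011. arXiv:1110.4414.

\end{thebibliography}

\section{Appendix}

We check that the dependence on $\nu_2$ in Theorem~\ref{thm:main} cannot be improved. The following is a version, for random matrices and constant success probability, of a lower bound of Cand\`es and Davenport~\cite{CD}. It uses the packing from~\cite{DIPW}.

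\begin{thm}
\label{thm:lower}
Let $N/k\ge2^{18}$. Suppose that a system with $m$ rows and $0<\opn<\infty$ achieves $\nm{x-\widehat x}\le\alpha\nm{\nu_2}/\opn$ with probability at least $3/4$, for every $k$-sparse $x$ and every $\nu_2$. Then $m=\Omega(\alpha^{-2}k\log(N/k))$.
\end{thm}

For $\alpha=\sqrt\eps$, this matches Theorem~\ref{thm:main}. For $\alpha=\eps\log k$ with $\eps<1/\log^2k$, it matches the number of rows that we use in Theorem~\ref{thm:GLPS}.

\begin{proof}
Let $q=\lfloor N/k\rfloor$ and $\mu=\opn$. At most $2^kq^{k/2}$ words of $[q]^k$ differ from a given word in fewer than $k/2$ places. So we can greedily choose $n\ge(q/4)^{k/2}\ge256$ words, any two of which differ in at least $k/2$ places. Define $a>0$ by $\mu^2a^2=\frac12\ln n$, and replace each symbol by $a/\sqrt k$ times the corresponding standard basis vector of $\mathbb{R}^q$. This gives a set $X$ of $n$ vectors in $\mathbb{R}^N$, each $k$-sparse and of norm $a$, with pairwise distances at least $a$.

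Suppose that $\alpha\sqrt{8m}/\mu<a/2$. Draw $x$ uniformly from $X$, and draw $\nu_2$ from the standard Gaussian measure $\gamma$ on $\mathbb{R}^m$. With probability at least $3/4-1/4-1/8=3/8$, the system succeeds, $\nm{\Phi x}\le\mu a$, and $\nm{\nu_2}^2\le8m$. Hence
\begin{equation}
\label{eq:success}
\Pr\bigl[\,\nm{x-\widehat x}<a/2\text{ and }\nm{\Phi x}\le\mu a\,\bigr]\ge3/8.
\end{equation}

Now fix the matrix and the decoder. For $x\in X$, let $A_x$ be the set of measurement vectors that are decoded to a point at distance less than $a/2$ from $x$. These sets are disjoint. The density of $\Phi x+\nu_2$ with respect to $\gamma$ has second moment $e^{\nm{\Phi x}^2}$. So if $\nm{\Phi x}\le\mu a$, the Cauchy--Schwarz inequality gives
\[
\Pr[\Phi x+\nu_2\in A_x]\le e^{\nm{\Phi x}^2/2}\,\gamma(A_x)^{1/2}\le n^{1/4}\gamma(A_x)^{1/2}.
\]
The average of $\gamma(A_x)^{1/2}$ over $X$ is at most $n^{-1/2}$. The probability in~\eqref{eq:success} is therefore at most $n^{-1/4}\le1/4$, a contradiction. Thus $\alpha\sqrt{8m}\ge\mu a/2$, which means that $m\ge(\ln n)/(64\alpha^2)$.
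\end{proof}

\end{document}
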